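\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{dfn}{Definition}
\newtheorem*{kln}{Key Lemma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{kl}[thm]{Key Lemma}
\theoremstyle{remark}
\newtheorem*{rmkn}{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Het}{{\rm H}^{\bullet}}
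\newcommand{\Inv}{{\rm Inv}^{\bullet}}
\newcommand{\Conf}{{\rm Conf}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\PGLt}{{\rm PGL}_2}
\newcommand{\del}{\partial}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}

\begin{document}
\title[Invariants of hyperelliptic curves in arbitrary characteristic]{Cohomological invariants of the stack of hyperelliptic curves in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compute the cohomological invariants of the stack $\Hcal_g$ of smooth hyperelliptic curves, with coefficients in Milnor $K$-theory modulo $p$, over every field of characteristic $2$ or $p$. Modulo $2$ and in characteristic $2$, their rank grows exponentially with $g$.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
The discriminant and the Hasse--Witt invariant of a quadratic form are the first examples of cohomological invariants: rules that attach a cohomology class of a field to each object of a given kind defined over it. The theory for torsors is presented in \cite{GMS}, and Pirisi \cite{PirStack} extended it to algebraic stacks.

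Fix a base field $k_0$ and a prime $p$. The coefficients we use are
\[ \Het(K):=K^{\rm M}_\bullet(K)/p=\oplus_i H^i_{\text{\'et}}(K,\ZZ/p(i)). \]
When $p$ is invertible in $K$, this is the usual ring $\oplus_iH^i(K,\mu_p^{\otimes i})$. In characteristic $p$ it is the ring of logarithmic differential forms.

\begin{dfn}[\cite{PirStack,DLPBr,DLPp}]
A cohomological invariant of a smooth algebraic stack $\Xcal$ over $k_0$ is a natural transformation from the functor of points of $\Xcal$ to $\Het$ that is compatible with specialization along geometric discrete valuations. These invariants form a graded $\Het(k_0)$-algebra $\Inv(\Xcal)$.
\end{dfn}

Let $\Hcal_g$ be the stack of smooth hyperelliptic curves of genus $g\geq2$. Over algebraically closed fields, $\Inv(\Hcal_g)$ was computed by Pirisi for $g$ even and for $g=3$ \cite{PirEven,PirThree}, and by Di Lorenzo for all odd $g$ \cite{DL}. For $p=2$ and $g$ odd there are $g+4$ generators $1,x_1,w_2,x_2,\dots,x_{g+2}$, indexed by their degrees. Di Lorenzo and Pirisi \cite{DLPeven,DLPBr} then treated non-closed fields, up to the last generator when $g$ is odd. All these results assume that the characteristic is neither $2$ nor $p$.

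We remove this assumption. The answer is expressed through the following finite-dimensional algebras.

\begin{dfn}
Let $\Acal_n$ be the Arnold algebra over $\FF_p$, that is, the exterior algebra on symbols $\omega_{ij}=\omega_{ji}$ of degree one, $1\leq i\neq j\leq n$, modulo the relations $\omega_{ij}\omega_{jl}+\omega_{jl}\omega_{li}+\omega_{li}\omega_{ij}=0$.
\begin{enumerate}
\item $\Bcal_n$ is the subalgebra generated by the elements $\omega_{ij}+\omega_{lm}-\omega_{il}-\omega_{jm}$ with four distinct indices.
\item For $I\subset\{1,\dots,n\}$, $\Acal_n(I)$ is the subalgebra generated by the elements $\omega_{ii'}$ and $e_i:=\sum_{h\notin I}\omega_{ih}$, with $i,i'\in I$.
\item For $p=2$ and $n=g+1$, let $\Lambda(\tau)$ be the exterior algebra on symbols $\tau_1,\dots,\tau_n$ of degree one, write $\tau_I=\prod_{i\in I}\tau_i$, and set
\[ R_g:=\Big(\bigoplus_I\tau_I\cdot\big(\Acal_n(I)\cap\Bcal_n\big)\Big)^{S_n}\subset\Lambda(\tau)\otimes\Acal_n. \]
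\end{enumerate}
\end{dfn}

\begin{thmA}
Let $k_0$ be any field of characteristic $2$, let $p=2$ and $g\geq2$. There is an isomorphism of graded $\Het(k_0)$-algebras
\[ \Inv(\Hcal_g)\simeq\Het(k_0)\otimes_{\FF_2}R_g. \]
As $g\to\infty$, the rank of this free module satisfies
\[ \dim R_g\sim\frac{\varphi^{g+5}}{4g},\qquad\varphi=\frac{1+\sqrt5}{2}. \]
\end{thmA}

Thus the linear growth found in \cite{DL} becomes exponential in characteristic $2$. The bound $g+2$ on the degrees of the generators also fails: we exhibit one of degree $2g-3$. The dual of $R_g$ has a short presentation in terms of Lie words (proposition \ref{pr:dual}). The remaining cases are covered by our second result.

\begin{thmB}
Let $p$ be odd, let $k_0$ be any field of characteristic $2$ or $p$, and let $g\geq2$. Then $\Inv(\Hcal_g)$ is a free $\Het(k_0)$-module, with one generator in each of the following degrees:
\begin{enumerate}
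\item $0$, if $p$ does not divide $2g+1$;
\item $0$ and $1,3,5,\dots,(4g-1)/3$, if $p={\rm char}(k_0)=3$ divides $2g+1$;
\item $0$ and $1$, in all other cases.
\end{enumerate}
\end{thmB}

\begin{rmkn}
Together with the works cited above, these theorems determine $\Inv(\Hcal_g)$ for every $g$, every $p$ and every algebraically closed field. The closest earlier result in the excluded characteristics is the computation for elliptic curves in \cite{DLPp}. That paper also uses a second kind of coefficients in characteristic $p$, the groups $H^{i+1}(K,\ZZ/p(i))$, which give infinitely many invariants already for elliptic curves. We do not treat these coefficients. In characteristic $2$ the Brauer class $w_2$ belongs to them, which explains its absence from theorem A.
\end{rmkn}

The invariants of \cite{DLPeven} come from the \'etale algebra of the $2g+2$ Weierstrass points, which is not available in characteristic $2$. We start instead from the ordinary curves, which over a separable closure have equations
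\[ z^2+z=c+\sum_{i=1}^{g+1}\frac{t_i}{(x-r_i)^2}. \]
Their invariants are symmetric expressions in $\tau_i=\{t_i\}$ and $\omega_{ij}=\{r_i-r_j\}$. We must decide which of them extend to the curves where two of the $r_i$ collide.

\begin{kln}
A symmetric class $\sum_I\tau_I\eta_I$, with $\eta_I\in\Het(k_0)\otimes\Acal_n$, is unramified along the divisor of non-ordinary curves if and only if $\eta_I\in\Het(k_0)\otimes\Acal_n(I)$ for every $I$.
\end{kln}

The reason is that $t_i$ becomes a square in the limit when $r_i$ meets another branch point. A factor $\tau_i$ therefore removes all ramification caused by the collisions of $r_i$.

\subsection*{Structure of the paper}
Section \ref{sec:chow} contains the facts on Chow groups with coefficients that we need. In section \ref{sec:inv} we deduce the isomorphism of theorem A from the key lemma, which is proved in section \ref{sec:key}. In section \ref{sec:dual} we describe the dual of $R_g$, and in section \ref{sec:rank} we estimate its dimension. Theorem B is proved in section \ref{sec:odd}.

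\subsection*{Assumptions and notation}
The field $k_0$ need not be perfect. Schemes and stacks are of finite type over it, and field extensions are finitely generated. The class of $f\in K^*$ in ${\rm H}^1(K)$ is $\{f\}$. We write $\Conf_n\subset\bA^n$ for the scheme of $n$ distinct ordered points $r_1,\dots,r_n$ of the affine line.

\section{Chow groups with coefficients}\label{sec:chow}
In this section we recall the basic formalism and apply it to some configuration spaces.

\subsection{Main properties}
For $X$ smooth and connected, let $A^0(X)\subset\Het(k_0(X))$ be the ring of classes whose residue $\del$ vanishes along every prime divisor of $X$. The first statement below is proved in \cite[sec. 1]{DLPBr} and \cite[sec. 2]{DLPp}, the others in \cite{Rost}. They hold in every characteristic.

\begin{prop}\label{pr:basic}
Let $X$ be smooth and connected.
\begin{enumerate}
\item Evaluation at the generic point gives $\Inv(X)\simeq A^0(X)$.
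\item $A^0(X\times\bA^1)=A^0(X)$.
\item For a smooth divisor $Z$ with equation $f$, the sequence
\[ 0\to A^0(X)\to A^0(X\setminus Z)\xrightarrow{\del}A^0(Z) \]
is exact, and $\del(\{f\}\alpha)=\alpha|_Z$ for $\alpha\in A^0(X)$.
\item For a discrete valuation and a unit $w$ with residue class $1$, we have $\del(\{w\}\alpha)=0$ for all $\alpha$.
\item Residues commute with \'etale pullback. They also commute with pushforward, defined by norms, along finite morphisms of possibly singular schemes. The composition of two successive total residue maps is zero.
\end{enumerate}
\end{prop}

By (2) and (3), for disjoint sections $s_1,\dots,s_m$ of $\bA^1_X$ we have
\begin{equation}\label{eq:sections}
A^0\big(\bA^1_X\setminus\textstyle\bigcup_i s_i\big)=A^0(X)\oplus\bigoplus_i\{x-s_i\}A^0(X).
\end{equation}

For the rest of the section we assume $p={\rm char}(k_0)$. In particular $\{-1\}=0$, and so $\{f\}^2=0$ for all $f$.

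\begin{lm}\label{lm:descent}
For a finite Galois extension $K'/K$ we have $\Het(K)=\Het(K')^{{\rm Gal}(K'/K)}$. If $Y\to\Xcal$ is a smooth surjection from a scheme, then $\Inv(\Xcal)$ is the ring of invariants of $Y$ that agree on any two points with isomorphic images in $\Xcal$.
\end{lm}
\begin{proof}
By the Bloch--Gabber--Kato theorem \cite[th. 2.1]{BK}, $d\log$ identifies ${\rm H}^i(K)$ with the kernel of $C^{-1}-1:\Omega^i_K\to\Omega^i_K/d\Omega^{i-1}_K$, where $C^{-1}$ is the inverse Cartier operator. Both terms satisfy Galois descent, since $\Omega^\bullet_{K'}=\Omega^\bullet_K\otimes_{K^p}K'^p$ as complexes. This gives the first claim.

A point of $\Xcal(K)$ lifts to $Y$ over a finite Galois extension. For an invariant as in the statement, the value on the lift is independent of the lift, so it descends uniquely to $K$. A point with values in a discrete valuation ring lifts over an \'etale local extension. Compatibility with specialization can be checked there, as $\Het$ is injective on the separable extension of residue fields.
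\end{proof}

\subsection{Examples}
Iterating \eqref{eq:sections}, we see that $A^0(\Conf_n)$ is free over $\Het(k_0)$ on the products $\{r_{i_1}-r_{j_1}\}\cdots\{r_{i_d}-r_{j_d}\}$ with $i_a<j_a$ and $j_1<\dots<j_d$. The same monomials in the $\omega_{ij}$ form a basis of $\Acal_n$ \cite{Arn}, and the Steinberg relation implies the Arnold relations. Hence
\begin{equation}\label{eq:conf}
A^0(\Conf_n)=\Het(k_0)\otimes\Acal_n,\qquad\omega_{ij}=\{r_i-r_j\}.
\end{equation}

Let $I$ have $j$ elements and put $m=n-j$. Let $Y_I$ be the scheme parametrising distinct points $(r_i)_{i\in I}$ of $\bA^1$ together with a monic polynomial $P$ of degree $m$ that vanishes at none of them. We allow $P$ to have multiple roots. Setting $P=\prod_{h\notin I}(x-r_h)$ defines a generically Galois morphism $\Conf_n\to Y_I$, and $\{P(r_i)\}$ pulls back to $e_i$.

\begin{lm}\label{lm:YI}
The pullback identifies $A^0(Y_I)$ with $\Het(k_0)\otimes\Acal_n(I)$. The algebra $\Acal_n(I)$ is a free $\Acal_j$-module on the products $e_J=\prod_{i\in J}e_i$ with $J\subset I$ and $|J|\leq m$.
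\end{lm}
\begin{proof}
For $S\subset I$, let $Y(S,m)\subset\Conf_j\times\bA^m$ be the locus where $P(r_i)\neq0$ for $i\in S$. We show by induction on $|S|$ that $A^0(Y(S,m))$ is free over $A^0(\Conf_j)$ on the $e_J$ with $J\subset S$ and $|J|\leq m$. If $S$ is empty or $m=0$, this is homotopy invariance.

Otherwise write $S=S'\sqcup\{s\}$. The divisor $P(r_s)=0$ in $Y(S',m)$ is identified with $Y(S',m-1)$ by dividing $P$ by $x-r_s$. For $J\subset S'$, the residue of $e_se_J$ along it is $\prod_{i\in J}(e_i+\omega_{is})$. For $|J|\leq m-1$ these products differ from the inductive basis by a unitriangular matrix. The claim now follows from proposition \ref{pr:basic}.(3). Finally, the pullback to $\Conf_n$ is injective by lemma \ref{lm:descent}.
\end{proof}

Let $\theta$ be one more exterior variable. Let $\rho_0(\eta)$ be the coefficient of $\theta$ after replacing each $\omega_{ij}$ in $\eta$ by $\omega_{ij}+\theta$. For $1\leq i\leq n$, let $\rho_i(\eta)$ be the coefficient of $\theta$ after replacing $\omega_{ih}$ by $\theta$ for all $h\neq i$.

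\begin{lm}\label{lm:proj}
For $n\geq3$ and $\eta\in A^0(\Conf_n)$, the following are equivalent:
\begin{enumerate}
\item $\eta(\gamma r)=\eta(r)$ for $\gamma\in\PGLt$, whenever both sides are defined;
\item $\rho_i(\eta)=0$ for $0\leq i\leq n$;
\item $\eta\in\Het(k_0)\otimes\Bcal_n$.
\end{enumerate}
\end{lm}
\begin{proof}
We have $\eta(\lambda r)=\eta(r)+\{\lambda\}\rho_0(\eta)$. For $i\geq1$, the class $\rho_i(\eta)$ is, up to sign, the residue along $r_i=\infty$. The transform of $\eta$ by $x\mapsto1/x$ is unramified there, so (1) implies (2).

If (2) holds, then $\eta$ extends to the configuration space of $\PP^1$. It is invariant under the diagonal torus, and under the two root subgroups by homotopy invariance. These generate $\PGLt(K)$ for every field $K$. So $\eta$ is pulled back from the slice $(r_1,r_2,r_3)=(\infty,0,1)$. By \eqref{eq:sections}, the ring $A^0$ of the slice is generated over $\Het(k_0)$ by the classes of $r_i$, $r_i-1$ and $r_i-r_j$, which are products of cross-ratios up to sign. The generators of $\Bcal_n$ are the classes of the cross-ratios. This proves (3), and also shows that (3) implies (1).
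\end{proof}

\section{Cohomological invariants of $\Hcal_g$ in characteristic two}\label{sec:inv}
In this section and the next, $p={\rm char}(k_0)=2$ and $n=g+1$. Assuming the key lemma, we prove the first half of theorem A.

\begin{thm}\label{thm:main}
We have $\Inv(\Hcal_g)\simeq\Het(k_0)\otimes R_g$ as graded algebras.
\end{thm}

\subsection{Setup}
A family of hyperelliptic curves is canonically a finite flat double cover of a family of smooth conics \cite{LK}. \'Etale locally it has an equation
\[ y^2+ay=b, \]
with $a$ and $b$ binary forms of degrees $n$ and $2n$. Let $U$ be the open set of pairs $(a,b)$ that define a smooth curve. Then $\Hcal_g=[U/G]$, where $G=\mathbb{G}_a^{n+1}\rtimes(({\rm GL}_2\times\Gm)/\Gm)$ is the group of changes of coordinates (see \cite[sec. 4.1]{Ber}). Over a field, its elements are compositions of substitutions $y\mapsto y+h$ with $h$ a form of degree $n$, rescalings of $y$, and linear changes of the binary variables.

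By lemma \ref{lm:descent}, $\Inv(\Hcal_g)$ consists of the $\alpha\in A^0(U)$ with $\alpha(\gamma\xi)=\alpha(\xi)$ for all field-valued points $(\gamma,\xi)$ of $G\times U$. By proposition \ref{pr:basic}.(1) this can be tested at the generic point, where it makes sense for any $\alpha\in\Het(k_0(U))$. We call a class \emph{$G$-invariant} if it passes this test.

We regard $a$ and $b$ as polynomials in $x$, and denote by $a_0$ the coefficient of $x^n$ in $a$. Let $N\subset U$ be the locus where the form $a$ has a multiple root. It is an irreducible divisor, and parametrises the non-ordinary curves. Let $U^\circ$ be the complement of $N\cup\{a_0=0\}$, and let $\widetilde U\to U^\circ$ be the $S_n$-torsor that orders the roots $r_i$ of $a$. On $\widetilde U$ we write
\begin{equation}\label{eq:partial}
\frac b{a^2}=c+\sum_{i=1}^n\Big(\frac{\mu_i}{(x-r_i)^2}+\frac{\nu_i}{x-r_i}\Big).
\end{equation}
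Since $a^2$ is a polynomial in $(x-r_i)^2$, we have $\mu_i=b(r_i)/a'(r_i)^2$ and $\nu_i=b'(r_i)/a'(r_i)^2$. Define
\begin{equation}\label{eq:t}
t_i:=\mu_i+\nu_i^2=\frac{a'(r_i)^2b(r_i)+b'(r_i)^2}{a'(r_i)^4},\qquad\tau_i:=\{t_i\}.
\end{equation}
A singular point of the curve is a solution of $a=0$, $y^2=b$, $a'y=b'$. So smoothness means that no $t_i$ vanishes, and $(r,t,a_0,\nu,c)$ are coordinates that give
\begin{equation}\label{eq:chart}
\widetilde U\simeq\Conf_n\times\Gm^n\times\Gm\times\bA^{n+1}.
\end{equation}

\subsection{Proof of the main theorem}
\begin{lm}\label{lm:ordinary}
The $G$-invariant classes in $A^0(U^\circ)$ form the algebra $\Het(k_0)\otimes(\Lambda(\tau)\otimes\Bcal_n)^{S_n}$. They are unramified along $a_0=0$.
\end{lm}
\begin{proof}
By \eqref{eq:sections}, \eqref{eq:conf} and \eqref{eq:chart}, the ring $A^0(\widetilde U)$ is the exterior algebra on $\tau_1,\dots,\tau_n,\{a_0\}$ over $\Het(k_0)\otimes\Acal_n$. Its $S_n$-invariant part is $A^0(U^\circ)$ by lemma \ref{lm:descent}.

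The substitution $y\mapsto y+h$ adds $(h/a)^2+h/a$ to $b/a^2$. If $\epsilon_i$ is the residue of $h/a$ at $r_i$, this adds $\epsilon_i^2$ to $\mu_i$ and $\epsilon_i$ to $\nu_i$. So it fixes $r$, $t$ and $a_0$. A rescaling of $y$ fixes $r$ and $t$ and multiplies $a_0$ by an arbitrary scalar. Hence invariance under these two kinds of substitutions means that the class has the form $\sum\tau_I\eta_I$ with $\eta_I\in A^0(\Conf_n)$.

For a M\"obius transformation $\gamma$, the functions $1/(\gamma^{-1}(x)-r_i)$ and $\gamma'(r_i)/(x-\gamma(r_i))$ differ by a constant, and so do their squares. Thus $\gamma$ sends $(r_i,t_i)$ to $(\gamma(r_i),\gamma'(r_i)^2t_i)$, and it fixes $\tau_i$. By lemma \ref{lm:proj}, the remaining condition is that every $\eta_I$ lies in $\Het(k_0)\otimes\Bcal_n$.

The last claim holds because $x\mapsto1/x$ moves the generic point of $a_0=0$ into $U^\circ$.
\end{proof}

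\begin{kl}\label{lm:key}
Let $\alpha=\sum_I\tau_I\eta_I$ be an $S_n$-invariant class, with $\eta_I\in A^0(\Conf_n)$. As an element of $A^0(U^\circ)$, it is unramified along $N$ if and only if $\eta_I\in\Het(k_0)\otimes\Acal_n(I)$ for all $I$.
\end{kl}

\begin{proof}[Proof of theorem \ref{thm:main}]
An invariant of $\Hcal_g$ is a $G$-invariant class in $A^0(U^\circ)$ that is unramified along $a_0=0$ and along $N$. By lemmas \ref{lm:ordinary} and \ref{lm:key}, these classes form the subalgebra $\Het(k_0)\otimes R_g$ of $A^0(\widetilde U)$.
\end{proof}

\subsection{Some explicit invariants}
The elements $\sigma_j=\sum_{|I|=j}\tau_I$, for $0\leq j\leq g+1$, belong to $R_g$ and satisfy $\sigma_i\sigma_j=\binom{i+j}{i}\sigma_{i+j}$. They form a basis of $R_2$, because $\Bcal_3=\FF_2$.

For $I$ with complement $\{h,h'\}$, and any $i_0\in I$, put
\[ \eta_I=\sum_{i\in I}e_{I\setminus\{i\}}=\prod_{i\in I\setminus\{i_0\}}(e_i+e_{i_0})\in\Acal_n(I)\cap\Bcal_n. \]
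The $e_i$ are the classes of the functions $(r_i-r_h)/(r_i-r_{h'})$, which freely generate $k_0(\Conf_n)$ over $k_0(r_h,r_{h'})$. So $\eta_I\neq0$, and $\sum_{|I|=n-2}\tau_I\eta_I$ is a non-zero element of $R_g$ of degree $2g-3$.

For $g=3$ this element and $\sigma_0,\dots,\sigma_4$ form a basis. Indeed, the positive-degree part of $\Bcal_4$ has three non-zero elements, which $S_4$ permutes like the partitions of $\{1,2,3,4\}$ into two pairs. The stabilizer of $I$ fixes one of them if $|I|=2$, and none otherwise.

\section{The key lemma}\label{sec:key}
Ordering the roots of $a$ induces an inseparable extension of the residue field of $N$, and such an extension can kill residues. We therefore work in a chart where the two colliding roots remain unordered.

\begin{proof}[Proof of key lemma \ref{lm:key}]
Consider the pairs $(a,b)$ together with a factorization
\[ a=a_0(x^2+ux+v)\prod_{i\geq3}(x-r_i) \]
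into pairwise coprime factors. This space is \'etale over the space of pairs, and the generic point of $u=0$ maps to the generic point of $N$. Let $\OO$ be its local ring, with fraction field $F$ and residue field $\kappa$. By lemma \ref{lm:descent}, $\alpha$ is unramified along $N$ if and only if $\del\alpha=0$ in $\Het(\kappa)$.

Let $r_1,r_2$ be the roots of $x^2+ux+v$. Then $F'=F(r_1)$ is a quadratic Galois extension of $F$. As $v$ is not a square in $\kappa$, the ring $\OO'=\OO[r_1]$ is a discrete valuation ring with uniformizer $u$ and residue field $\kappa(\sqrt v)$. For $i=1,2$ we have $a'(r_i)\in u\OO'$. On the other hand $b'(r_i)$ is a unit, because the coefficients of $b$ remain independent variables modulo $u$. By \eqref{eq:t},
\[ \tau_i=\{s_i\},\qquad s_i:=1+\frac{a'(r_i)^2b(r_i)}{b'(r_i)^2}\in1+u\OO'\qquad(i=1,2). \]

Write
\[ \alpha=\alpha_0+(\tau_1\alpha_1+\tau_2\alpha_2)+\tau_1\tau_2\alpha_{12}, \]
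where the four coefficients involve neither $\tau_1$ nor $\tau_2$. The transposition $(1\,2)$ exchanges $\alpha_1$ and $\alpha_2$. It fixes $\alpha_0$ and $\alpha_{12}$, so these two lie in $\Het(F)$.

The middle term is the norm of $\{s_1\}\alpha_1$ from $F'$ to $F$. Its residue vanishes by proposition \ref{pr:basic}.(4) and (5).

For the last term, note that $s:=s_1+s_2$ is a non-zero element of $F$. The Steinberg relation $\{s_1/s\}\{s_2/s\}=0$ gives
\[ \tau_1\tau_2=\{s\}\{s_1s_2\}. \]
Since $s_1s_2\in1+u\OO$, proposition \ref{pr:basic}.(4) shows that this term is unramified too.

It remains to consider $\alpha_0=\sum_{I\subset\{3,\dots,n\}}\tau_I\eta_I$. Each of these $\eta_I$ is defined over $k_0(u,v,r_3,\dots,r_n)$, and its residue is defined over $\kappa_0=k_0(v,r_3,\dots,r_n)$. In \eqref{eq:partial}, collect the terms with $i=1,2$ into a single fraction with denominator $(x^2+ux+v)^2$. This decomposition remains valid at $u=0$. It shows that $\kappa$ is purely transcendental over $\kappa_0$, with $t_3,\dots,t_n$ among a set of free generators. By \eqref{eq:sections}, the class
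\[ \del\alpha=\sum_{I\subset\{3,\dots,n\}}\tau_I\,\del\eta_I \]
vanishes if and only if every $\del\eta_I$ does.

The class $\eta_I$ is invariant under the permutations of the complement of $I$. So it descends to the open subset of $Y_I$ where $P$ is square-free. The complement of this subset is an irreducible divisor, and $(u,v,r_3,\dots,r_n)$ is an \'etale chart of $Y_I$ at its generic point. Hence $\del\eta_I=0$ if and only if $\eta_I$ lies in $A^0(Y_I)$, which is $\Het(k_0)\otimes\Acal_n(I)$ by lemma \ref{lm:YI}.

By symmetry this accounts for all $I$ with $|I|\leq n-2$. For $|I|\geq n-1$ we have $\Acal_n(I)=\Acal_n$, and there is no condition.
\end{proof}

\section{The dual of $R_g$}\label{sec:dual}
In this section we translate the definition of $R_g$ into the language of Lie words.

\subsection{Homology of configuration spaces}\label{sub:cohen}
The following facts hold for every $p$. We have $\Acal_n=H^*(\Conf_n(\mathbb{C}),\FF_p)$ by \cite{Arn}. By a theorem of F. Cohen \cite{Coh}, the dual $\Acal_n^\vee$ is the multilinear part of the free Gerstenhaber algebra on generators $\sx_1,\dots,\sx_n$ of degree zero, with bracket of degree one. It is spanned by products of iterated brackets, which we view as binary forests with leaves $1,\dots,n$.

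Up to sign, a forest is evaluated on $\eta\in\Acal_n$ as follows (see \cite{Sin}). Take an exterior variable $\theta_v$ for each internal vertex $v$. Replace $\omega_{ij}$ by $\theta_v$ if the paths from $i$ and $j$ to the root meet at $v$, and by $0$ if $i$ and $j$ lie in different trees. Then take the coefficient of $\prod_v\theta_v$.

The operator $\rho_i$, for $i\geq1$, is induced by moving the $i$-th point along a large circle around the others, and $\rho_0$ by rotating the whole configuration. So, up to sign, the transpose of $\rho_i$ is $[\sx_i,-]$, and that of $\rho_0$ is the Batalin--Vilkovisky operator \cite{Get}. On a product of Lie words, the latter is
\begin{equation}\label{eq:BV}
\Delta(w_1\cdots w_i)=\sum_{a<b}\pm[w_a,w_b]\prod_{c\neq a,b}w_c.
\end{equation}

\subsection{A presentation}
From here to the end of section \ref{sec:rank} we work over $\FF_2$. A \emph{quasi-Lie algebra} is a vector space with a symmetric bracket satisfying the Jacobi identity. The elements $[w,w]$ need not vanish, but they are central. The bracket extends to the symmetric algebra by the Leibniz rule. There \eqref{eq:BV} defines an operator of square zero, which commutes with all derivations of the quasi-Lie algebra.

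Let $V=\langle\sy,\sz\rangle$, and let $L$ and $L'$ be the free Lie algebra and the free quasi-Lie algebra on $V$. By a theorem of Levine \cite[th. 2.2]{Lev}, if $w$ runs over lifts of a homogeneous basis of $L$, then the elements $w$ and $[w,w]$ form a basis of $L'$. Let $D$ be the derivation with $D\sy=\sz$ and $D\sz=0$. Its square is a derivation that kills $V$, so $D^2=0$.

\begin{df}
Make $\FF_2\sx\oplus L'$ a quasi-Lie algebra by setting $[\sx,\sx]=0$ and $[\sx,w]=Dw$. Put
\[ \Fcal=\Sym(L'),\qquad\Gcal=\Sym(\FF_2\sx\oplus L')=\Fcal[\sx],\qquad Q=\Gcal/(\Delta\Gcal+[\sx,\Gcal]+[\sy,\Gcal]). \]
The letters $\sx,\sy,\sz$ have \emph{weights} $1,1,2$ and \emph{degrees} $0,1,2$, and each bracket adds one to the degree. We denote by $Q_n$ the part of weight $n$.
\end{df}

\begin{prop}\label{pr:dual}
The graded vector space $R_g$ is dual to $Q_{g+1}$.
\end{prop}
\begin{proof}
For each $j$ fix a subset $I$ with $j$ elements. Put $m=n-j$ and let $\Gamma=S_j\times S_m$ be the stabilizer of $I$. Then $R_g=\bigoplus_j(\Acal_n(I)\cap\Bcal_n)^\Gamma$, with the $j$-th summand shifted by $j$.

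Label the leaves in $I$ by $\sy$ and the others by $\sx$. Then $(\Acal_n^\Gamma)^\vee=(\Acal_n^\vee)_\Gamma$ is the part $\Pcal_{j,m}$, with $j$ letters $\sy$ and $m$ letters $\sx$, of the symmetric algebra $\Pcal$ of the free quasi-Lie algebra on $\sx,\sy$. There is a natural surjection $\Pcal\to\Gcal$. Its kernel is the ideal, for product and bracket, generated by $[\sx,\sx]$ and $[\sx,[\sx,\sy]]$. Indeed, modulo this ideal the Lie words in $\sy$ and $[\sx,\sy]$ span a subspace stable under $[\sx,-]$, so the quotient is spanned by the image of $\Fcal[\sx]$.

Thus the kernel is spanned by forests that contain $[\sx,\sx]$ or $[\sx,[\sx,\sy]]$ as a subtree. These forests vanish on $\Acal_n(I)$. In the first case, the variable $\theta_v$ of the subtree occurs in the image of no generator of $\Acal_n(I)$. In the second case, the two variables of the subtree occur only through their sum. We obtain a surjection
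\[ \Gcal_{j,m}\longrightarrow(\Acal_n(I)^\Gamma)^\vee, \]
where $\Gcal_{j,m}$ is the image of $\Pcal_{j,m}$.

By lemma \ref{lm:YI} we have $\Acal_n(I)^\Gamma\simeq\bigoplus_{l\leq\min(j,m)}\Acal_j^{S_l\times S_{j-l}}$. The $l$-th summand is dual to the part of $\Fcal$ with $l$ letters $\sz$ and $j-l$ letters $\sy$. Multiplying that part by $\sx^{m-l}$ and summing over $l$ gives $\Gcal_{j,m}$. So the two sides have the same dimension, and the surjection is bijective.

By lemma \ref{lm:proj} and subsection \ref{sub:cohen}, intersecting with $\Bcal_n$ is dual to dividing by the images of $\Delta$, $[\sx,-]$ and $[\sy,-]$.
\end{proof}

\section{The rank of $\Inv(\Hcal_g)$}\label{sec:rank}
Proposition \ref{pr:dual} gives the degrees of a basis in any given genus by linear algebra. We do not obtain a closed formula for them, but we determine their number up to an exponentially smaller error. Put $\Phi(s)=1-s-s^2$.

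\begin{thm}\label{thm:rank}
The power series
\[ \sum_n\dim(Q_n)s^n+\frac{\log\Phi(s)}{2(1-s^2)\Phi(s^2)} \]
converges for $|s|<1/\sqrt2$. In particular $\dim R_g\sim\varphi^{g+5}/(4g)$.
\end{thm}

The \emph{length} of a word is its number of letters $\sy$ and $\sz$. We call a space $W=\oplus_jW_j$ graded by length \emph{small} if $\sum\dim(W_j)s^j$ converges for $|s|<1/\sqrt2$, and we use the same term for sequences of numbers. Smallness is preserved by subquotients, extensions and tensor products, and by forming the symmetric or exterior algebra when $W_0=0$. The parts of $L$ and $L'$ of length $j$ have dimension at most $2^{j+1}$, so doubling all lengths in $L$ or $L'$ produces a small space.

\subsection{Some homology computations}
\begin{lm}\label{lm:F}
The homology spaces $H(\Fcal,\Delta)$ and $H(\Fcal,D)$ are small.
\end{lm}
\begin{proof}
Let $w$ run over lifts of a basis of $L$. Then $\Fcal$ is free over the small polynomial ring $Z=\FF_2[w^2,[w,w]]$, whose elements have zero bracket with everything. We have $\Delta(cf)=c\Delta f+(\Delta c)f$ for $c\in Z$, with $\Delta(w^2)=[w,w]$ and $\Delta[w,w]=0$. Filter $\Fcal$ decreasingly by giving $w^2$ order one and $[w,w]$ order two. The associated graded complex is $Z\otimes\Lambda(L)$ with the Chevalley--Eilenberg differential of $L$. As $L$ is free, its homology is $Z\otimes(\FF_2\oplus V)$. This proves the first claim.

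For the second we adapt an argument of Cohen, Moore and Neisendorfer \cite[sec. 4]{CMN}. Choose homogeneous elements $a\in L$ whose images under $D$ form a basis of $DL$. In the tensor algebra $T$ of $V$, which is the enveloping algebra of $L$, put $a_r=D(a^{2^r})$ for $r\geq0$. Since $a_{r+1}={\rm ad}(a)^{2^r}a_r$, these elements lie in $L$. We claim that the elements $a$ and $a_r$ form a basis of $L$.

Let $M$ be the vector space with these symbols as a basis. Writing the exponent of each $a$ in base two identifies the vector space $\Sym(M)$ with the Koszul complex
\[ K=\bigotimes_{a,r}\Lambda(a^{2^r})\otimes\FF_2[a_r],\qquad a^{2^r}\mapsto a_r. \]
Multiplying the factors in a fixed order gives a chain map $K\to(T,D)$, which sends the subcomplex $M$ to $L$. Both $K$ and $T$ are acyclic in positive length, the latter because $V$ is acyclic. Suppose that $M\to L$ is bijective in lengths less than $j$. By the Poincar\'e--Birkhoff--Witt theorem, $K/M\to T/L$ is bijective in length $j$. So $M\to L$ is a quasi-isomorphism in length $j$. It is bijective on boundaries by the choice of the elements $a$, hence it is bijective. This proves the claim.

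It follows that the $a_r$ with $r\geq1$ form a basis of $H(L,D)$, which is therefore small. The kernel of $L'\to L$ is small, so $H(L',D)$ is small as well. Decompose the complex $L'$ into its homology and two-dimensional pieces $\langle b,Db\rangle$. The homology of $\FF_2[b,Db]$ is $\FF_2[b^2]$. By the K\"unneth formula, $H(\Fcal,D)$ is the symmetric algebra on $H(L',D)$ and the elements $b^2$, and so it is small.
\end{proof}

The bracket makes $\Fcal$ and $\Gcal$ into $L$-modules. Put $C=H_0(L,\Fcal)$ and $C_1=H_1(L,\Fcal)$. Since $L$ is free, the higher homology vanishes and there is an exact sequence
\begin{equation}\label{eq:four}
0\to C_1\to V\otimes\Fcal\to\Fcal\to C\to0.
\end{equation}
It is compatible with $D$, acting diagonally, and with $\Delta$, acting on the factor $\Fcal$. We denote by $C^i$ and $C_1^i$ the parts coming from $\Sym^i(L')$.

Let $\Omega=\Lambda(L)\otimes\Fcal$, with the Chevalley--Eilenberg differential $\delta$. As in Poisson homology \cite{Bry}, it also carries a de Rham differential
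\[ d(\xi\otimes w_1\cdots w_i)=\sum_a(\xi\wedge\bar w_a)\otimes\prod_{c\neq a}w_c, \]
where $\bar w$ is the image in $L$ of $w\in L'$.

\begin{lm}\label{lm:d}
The operator $d$ induces a map $C\to C_1$ that sends $C^{i+1}$ to $C_1^i$, commutes with $D$ and $\Delta$, and has small kernel and cokernel.
\end{lm}
\begin{proof}
We first check that $d\delta=\delta d$. In $\delta d$, the terms where the new factor $\bar w_a$ acts on some $w_b$ cancel in pairs. The terms where $\bar w_a$ is bracketed with a factor $\ell$ of $\xi$ equal the terms of $d\delta$ where $d$ is applied to $[\ell,w_a]$. In all other terms the two operations involve disjoint factors, and they occur on both sides.

Thus $\Omega$ is a double complex, finite-dimensional in each length. The complex $(\Omega,d)$ is the de Rham complex of $\Sym(L)$ tensored with the polynomial ring on the elements $[w,w]$. By the Cartier isomorphism, its homology is generated as an algebra by the elements $w^2$, $\bar w\otimes w$ and $[w,w]$. So the total homology is small.

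The other spectral sequence starts from $C\oplus C_1$, in exterior degrees $0$ and $1$. Its $r$-th differential raises the exterior degree by $2r-1$, so only the first one, $d:C\to C_1$, can be non-zero. Hence the kernel and cokernel of this map are small.

Clearly $d$ commutes with $D$. Finally,
\[ (d\Delta+\Delta d)(w_1\cdots w_i)=\sum_{a<b}[\bar w_a,\bar w_b]\otimes\prod_{c\neq a,b}w_c=\delta\Big(\sum_{a<b}(\bar w_a\wedge\bar w_b)\otimes\prod_{c\neq a,b}w_c\Big), \]
because on the right each term involving the action on $\Fcal$ appears twice. So $d$ commutes with $\Delta$ on homology.
\end{proof}

\begin{lm}\label{lm:C}
Put $\overline C=C/DC$. Then $H(C,D)$, $H(C,\Delta)$ and $H(\overline C,\Delta)$ are small.
\end{lm}
\begin{proof}
By lemma \ref{lm:F}, the middle terms of \eqref{eq:four} have small homology for both operators. The operator $D$ preserves the index $i$, while $\Delta$ lowers it by one. Composing two connecting homomorphisms and using lemma \ref{lm:d}, we obtain maps
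\[ H(C,D)^i\to H(C_1,D)^i\leftarrow H(C,D)^{i+1},\qquad H(C,\Delta)^{i+1}\to H(C_1,\Delta)^{i-1}\leftarrow H(C,\Delta)^i. \]
They preserve the length, and their kernels and cokernels, summed over $i$, are small. So there is a small sequence $\epsilon_j$ such that, in length $j$, the dimensions of the homology at consecutive values of $i$ differ by at most $\epsilon_j$. These dimensions vanish for $i>j$, so their sum is at most $(j+1)^2\epsilon_j$. This proves the first two claims.

Now use the exact sequence of $\Delta$-complexes
\begin{equation}\label{eq:Cbar}
0\to H(C,D)\to\overline C\xrightarrow{D}C\to\overline C\to0,
\end{equation}
where $D$ raises the weight by one. In length $j$, the dimensions of $H(\overline C,\Delta)$ in consecutive weights therefore differ by a small amount. Only the weights from $j$ to $2j$ occur, and we conclude as before.
\end{proof}

\subsection{The Hilbert series}
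We write $[W]$ for the Hilbert series of $W$ with respect to the weight, and $\approx$ for equality up to a series that converges for $|s|<1/\sqrt2$. The weight is at least the length, so $[W]\approx0$ if $W$ is small.

\begin{proof}[Proof of theorem \ref{thm:rank}]
The operators defining $Q$ commute with multiplication by $\sx^2$ and preserve $\Gcal'=\Fcal\oplus\sx\Fcal$. The operator $[\sz,-]$ is the commutator of $D=[\sx,-]$ and $[\sy,-]$. Setting $E=H_0(L,\Gcal')$ and $\overline E=E/DE$, we get
\[ Q=\FF_2[\sx^2]\otimes(\overline E/\Delta\overline E). \]

The subspace $\Fcal\subset\Gcal'$ is stable under $L$, $D$ and $\Delta$. The quotient $\sx\Fcal$ is isomorphic to $\Fcal$ with all these structures, up to a shift of the weight. This gives an exact sequence
\[ C_1\xrightarrow{\beta}C\to E\to\sx C\to0. \]
For $f=w_1\cdots w_i$ we have $\delta(\sum_a\bar w_a\otimes\sx\prod_{c\neq a}w_c)=Df$, that is, $\beta d=D$. By lemma \ref{lm:d}, the cokernel of $\beta$ is the quotient of $\overline C$ by a small subspace. Dividing by the image of $D$, we obtain an exact sequence of $\Delta$-complexes
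\[ \overline C\to\overline E\to\sx\overline C\to0. \]
Its first map has small kernel, because ${\rm Tor}_1^{\FF_2[D]/(D^2)}(\FF_2,C)=H(C,D)$ is small. So $H(\overline E,\Delta)$ is small by lemma \ref{lm:C}, and $[\overline E]\approx(1+s)[\overline C]\approx[C]$ by \eqref{eq:Cbar}. As $\Delta$ preserves the weight, we conclude that
\begin{equation}\label{eq:QC}
[Q]\approx\frac{[C]}{2(1-s^2)}.
\end{equation}

Let $w$ run over a basis of $L$, and let $|w|$ be its weight. The Poincar\'e--Birkhoff--Witt theorem gives $\prod_w(1-s^{|w|})=\Phi(s)$, and Levine's basis gives
\[ \Psi(q):=\sum_iq^i[\Sym^i(L')]=\prod_w\frac1{(1-qs^{|w|})(1-qs^{2|w|})}. \]
By \eqref{eq:four} we have $[C^i]-[C_1^i]=\Phi(s)[\Sym^i(L')]$. Multiply by $i$ and sum. Since $i$ is at most the length, lemma \ref{lm:d} lets us replace $C_1^i$ by $C^{i+1}$, and the sum telescopes:
\[ [C]\approx\Phi(s)\Psi'(1)=\frac1{\Phi(s^2)}\sum_w\Big(\frac{s^{|w|}}{1-s^{|w|}}+\frac{s^{2|w|}}{1-s^{2|w|}}\Big). \]
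For $|s|<1/\sqrt2$ we have $|s|^2<1/\varphi$, so $\sum_w|s|^{2|w|}$ converges and $\Phi(s^2)\neq0$. Each summand above differs from $-\log(1-s^{|w|})$ by $O(|s|^{2|w|})$. Hence $[C]\approx-\log\Phi(s)/\Phi(s^2)$, and \eqref{eq:QC} gives the first assertion.

Finally, $\Phi(s)=(1-\varphi s)(1+s/\varphi)$ and $1/\varphi<1/\sqrt2$. The function $1/(2(1-s^2)\Phi(s^2))$ is holomorphic for $|s|<1/\sqrt2$, with value $\varphi^4/4$ at $s=1/\varphi$. Therefore $\dim Q_n\sim\varphi^{n+4}/(4n)$, and we apply proposition \ref{pr:dual}.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:rank} together give theorem A.

\section{Odd primes}\label{sec:odd}
In this section $p$ is odd. We prove theorem B, treating the two characteristics separately.

\subsection{Characteristic $p$}
Put $n=2g+2$. By \cite{AV}, $\Hcal_g$ is the quotient of the space of equations $y^2=f$, with $f$ a square-free binary form of degree $n$, by the changes of coordinates. Where the leading coefficient $f_0$ is non-zero, ordering the roots gives the $S_n$-cover $\Conf_n\times\Gm$. Rescaling $y$ adds $2\{\lambda\}$ to $\{f_0\}$, so an invariant cannot involve $\{f_0\}$. As in lemma \ref{lm:ordinary}, we obtain
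\[ \Inv(\Hcal_g)=\Het(k_0)\otimes\Bcal_n^{S_n}. \]
By lemma \ref{lm:proj} and subsection \ref{sub:cohen}, $\Bcal_n^{S_n}$ is dual to the part with $n$ letters of $\Pcal/(\Delta\Pcal+[\sx,\Pcal])$. Here $\Pcal=\oplus_m(\Acal_m^\vee)_{S_m}$ is the free graded-commutative algebra on the span of the iterated brackets of a single letter $\sx$.

Put $\xi=[\sx,\sx]$ and $\zeta=[\sx,\xi]$, of degrees $1$ and $2$. Antisymmetry gives $[\xi,\xi]=0$. The Jacobi identity gives $3\zeta=0$ and $2[\sx,\zeta]=\pm[\xi,\xi]=0$, so all longer brackets vanish. The element $\xi$ is dual to $\omega_{12}$. For $p=3$ we have $\zeta\neq0$: with $\sigma=\omega_{12}+\omega_{13}+\omega_{23}$, the Arnold relation gives $(\omega_{12}-\omega_{13})\sigma=3\omega_{12}\omega_{13}$, so $\omega_{12}\sigma$ is a non-zero $S_3$-invariant.

Thus $\Pcal$ has a basis of monomials $\sx^a\zeta^c$ and $\sx^a\xi\zeta^c$, with $c=0$ unless $p=3$. Up to sign,
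\begin{align*}
[\sx,\sx^{a+1}\zeta^c]&=(a+1)\sx^a\xi\zeta^c,&[\sx,\sx^a\xi\zeta^c]&=\sx^a\zeta^{c+1},\\
\Delta(\sx^{a+2}\zeta^c)&=\tbinom{a+2}2\sx^a\xi\zeta^c,&\Delta(\sx^a\xi\zeta^c)&=a\sx^{a-1}\zeta^{c+1}.
\end{align*}
The monomials with $n$ letters that survive in the quotient are $\sx^n$, of degree $0$, and those $\sx^a\xi\zeta^c$, of degree $2c+1$, for which $a+1=2g+1-3c$ is a positive multiple of $p$. This is the list in theorem B.

\subsection{Characteristic two}
For $n\geq0$, let $X_n$ be the affine space of pairs of polynomials $(a,b)$ with $a$ monic of degree $n$ and $\deg b\leq2n$. The locus $Z_n$ where $y^2+ay=b$ is singular is the zero set of
\[ \Theta_n=\prod_{a(r)=0}(a'^2b+b'^2)(r)=\prod_it_i\prod_{i<j}(r_i-r_j)^8, \]
where roots are counted with multiplicity and the second expression holds for $a$ square-free. In particular $Z_0$ is empty and $\Theta_0=1$.

\begin{lm}\label{lm:disc}
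The $\Het(k_0)$-module $A^0(X_n\setminus Z_n)$ is generated by $1$ and $\{\Theta_n\}$. For $n\geq1$ they form a basis.
\end{lm}
\begin{proof}
The case $n=0$ is clear. For $n\geq1$, the curves with a marked singular point $(q,y_0)$ are those of the form
\[ (y-y_0)^2+(x-q)a_1(y-y_0)=(x-q)^2b_1,\qquad(a_1,b_1)\in X_{n-1}. \]
This gives a surjection $\pi:\bA^2\times X_{n-1}\to Z_n$, which is finite because $a(q)=0$ and $y_0^2=b(q)$. So $Z_n$ is irreducible. The function $\Theta_n$ vanishes on it to order one, since the $t_i$ are part of a system of \'etale coordinates where $a$ is square-free.

If $(a_1,b_1)\notin Z_{n-1}$, the marked point is the only singularity. Such a point of the source is therefore alone in its fibre, with purely inseparable residue extension. For $n\geq2$, the curve at the generic point of $\bA^2\times Z_{n-1}$ has exactly two singularities. Every point of the same fibre lies in $\bA^2\times Z_{n-1}$ and has the same dimension. So this generic point is also alone in its fibre, and the degree of its residue extension is a power of $2$.

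Since $p$ is odd, norms of purely inseparable extensions are isomorphisms on $\Het$. For $\alpha\in A^0(X_n\setminus Z_n)$ we can thus write $\del\alpha=\pi_*\beta$, and proposition \ref{pr:basic}.(5) gives $\pi_*\del\beta=0$. It follows that $\beta$ is unramified outside $\bA^2\times Z_{n-1}$. By induction, $\beta=h+\{\Theta_{n-1}\}h'$ with $h,h'\in\Het(k_0)$.

If $n\geq2$, the remaining component of $\pi_*\del\beta$ is $h'$ times a power of $2$. It lives on a unirational variety, where non-zero constants remain non-zero, so $h'=0$. In all cases $\del\alpha$ is a constant $h''$. Then $\alpha-\{\Theta_n\}h''$ lies in $A^0(X_n)=\Het(k_0)$. Independence follows by taking the residue along the unirational variety $Z_n$.
\end{proof}

Now take $n=g+1$. A hyperelliptic curve over $K$ has an equation in $X_n\setminus Z_n$ over $K'(T)$, where $K'/K$ has degree at most two and splits the conic. Restriction to $K'(T)$ is injective on $\Het$, so $\Inv(\Hcal_g)\subset A^0(X_n\setminus Z_n)$.

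The substitution $x\mapsto1/x$, followed by the rescaling that makes $a$ monic, multiplies $\Theta_n$ by $a(0)^{-(8g+4)}$. Hence $\{\Theta_n\}h$ can be an invariant only if $(8g+4)h=0$. By lemma \ref{lm:disc}, all invariants are constant when $p$ does not divide $2g+1$.

Conversely, in the notation of section \ref{sec:inv}, consider the rational function $\Theta=a_0^{8g+4}\prod_it_i\prod_{i<j}(r_i-r_j)^8$ on $U$. By the transformation rules in lemma \ref{lm:ordinary}, substituting $\gamma\in{\rm GL}_2$ in the forms and replacing $(a,b)$ by $(\lambda a,\lambda^2b)$ multiplies $\Theta$ by $(\lambda^2\det(\gamma)^n)^{4g+2}$. This is the $(4g+2)$-th power of a character of $G$. The divisor of $\Theta$ on $U$ is $G$-stable and supported on $a_0=0$, so it is zero.

If $p$ divides $2g+1$, then $\Theta$ trivializes the $p$-th power of a line bundle on $\Hcal_g$. The resulting $\mu_p$-torsor gives an invariant of degree one that restricts to $\{\Theta_n\}$. Together with lemma \ref{lm:disc}, this completes the proof of theorem B. \qed

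\end{document}
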